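# Moments and distributions of wave correlations in damped complex systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the statistics of the correlation function $\Gamma$ of a damped, noise-driven wave system beyond second order, allowing the absorption to vary over phase space. For quantum maps, we prove that the entire eigenvalue distribution of $\Gamma$ is given in the short-wavelength limit by a nonlinear ray transport equation. If the ray dynamics is ergodic, the relative error of the ray prediction for each moment tends to zero uniformly in the damping strength, even when absorption is slower than the Heisenberg time. The ergodicity assumption cannot be dropped. For weak damping we show that $\Gamma$ is close in trace norm to the response of a uniformly damped and uniformly driven system. This expresses the limiting distribution of $\operatorname{Tr}\Gamma^2$, left open by Creagh, Gradoni, Hartmann and Tanner, in terms of level statistics. For the circular unitary ensemble it is given by a Fredholm determinant.

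## 1. Introduction

The short-wavelength response of an acoustic, elastic or electromagnetic enclosure is usually described in one of two ways. Ray methods such as dynamical energy analysis (DEA) [1, 2] keep track of geometry, sources and absorbers, and predict mean intensities. Random matrix methods give up most of this information and in return predict whole probability distributions; see [3, 4] for absorbing cavities. In applications one would like both, since sources and losses are rarely uniform and a lightly damped structure responds at most frequencies very differently from its mean.

Creagh, Gradoni, Hartmann and Tanner [5] connected the two descriptions at second order. They considered the correlation function $\Gamma$ produced by a noisy source, and the part $K$ of it in which paths with different numbers of reflections do not interfere. For a transfer operator $T=vU$, with $U$ unitary and $v$ a constant loss factor, they found

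$$
\langle\operatorname{Tr}\Gamma^2\rangle=\frac{1+v^2}{1-v^2}\,\langle\operatorname{Tr}K^2\rangle ,\tag{1}
$$

and they approximated the right side using classical autocorrelation functions. Their semiclassical argument needs an additional smoothing assumption at long times. They also observed numerically that (1) says little about typical values of $\operatorname{Tr}\Gamma^2$ as $v\to1$, and left the distribution of these values as an open problem.

Several neighbouring questions have been studied. Rigorous ray limits for the forced Helmholtz equation describe the intensity in phase space, with long trajectories controlled by escape or absorption [6, 7]. For ergodic damped systems, most decay rates cluster at the ergodic mean of the damping [8–10]. Those results concern eigenvalues of a non-normal operator and do not by themselves control its forced response. In vibro-acoustics, energy statistics are calculated from sums of Lorentzians over modes, usually with a single loss factor and a statistical model for the mode shapes [11, 12]. Within random matrix theory, uniform absorption is known to be equivalent to a large number of weakly coupled channels [13].

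In this paper we extend the results of [5] to all moments and to non-uniform damping. We prove the ray limit, establish when it is uniform in the damping strength, and find the weak damping distribution. Three of the tools are classical: the spectral factorisation used in Kalman filtering [14], Dyson's logarithmic transform for disordered chains [15], and the time-averaging argument of quantum ergodicity [8, 16]. To our knowledge, the results (II)–(V) obtained with them below are new.

We work throughout with quantum maps, the model used in [5]. In Sec. 2 we express the spectrum of $\Gamma$ through a nonlinear transport equation and pass to the ray limit. In Sec. 3 we treat weak damping. The semiclassical proofs are given in Appendix A, and the assumptions on the quantum maps in Appendix B.

## 2. Transfer operators and the spectrum of the correlation function

### 2.1 The transfer operator $T$ and the correlation function $\Gamma$

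Let $U$ be an $N\times N$ quantisation of a measure-preserving map $\varphi$ on a compact phase space of unit volume. Write $\mathrm{Op}(f)$ for the operator quantising a function $f$. The transfer operator and the source correlation function are

$$
T=UA,\qquad A=e^{-\epsilon D/2},\qquad D=\mathrm{Op}(\mu),\qquad \Gamma_0=\mathrm{Op}(\rho_0).\tag{2}
$$

The damping profile $\mu$ and source density $\rho_0$ are continuous and non-negative, with positive integrals $\bar\mu$ and $\bar\rho_0$. The damping strength satisfies $0<\epsilon\le1$. The model of [5] has constant $\mu$. We put $\operatorname{tr}=N^{-1}\operatorname{Tr}$, so that $\operatorname{tr}\Gamma_0\to\bar\rho_0$.

The driving frequency enters through a phase $z=e^{i\theta}$:

$$
\Gamma=R\,\Gamma_0R^\dagger,\qquad R=(1-zT)^{-1}.\tag{3}
$$

The eigenvalues of $\Gamma$ are the intensities of the coherent modes of the field [17]. Brackets $\langle\cdot\rangle$ denote the uniform average over $\theta$. This average removes exactly the terms with unequal powers of $T$ and $T^\dagger$, which is the property of averaging assumed in [5].

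Suppose that $\|T\|<1$, as is the case when $\mu>0$ everywhere. Expanding (3) gives

$$
\Gamma=K+\sum_{n\ge1}\left(z^nT^nK+\bar z^nKT^{\dagger n}\right),\qquad K=\sum_{n\ge0}T^n\Gamma_0T^{\dagger n}.\tag{4}
$$

Hence $\langle\Gamma\rangle=K$. Introduce

$$
M=\sum_{n\ge0}T^{\dagger n}T^n,\qquad \Sigma=\sum_{n\ge1}T^nK^2T^{\dagger n}.
$$

Squaring (4) and averaging, we obtain

$$
\langle\Gamma^2\rangle=KMK+\Sigma,\qquad \langle\operatorname{Tr}\Gamma^2\rangle=\operatorname{Tr}\left[(2M-1)K^2\right].\tag{5}
$$

This is the form taken by (1) for arbitrary damping. It reduces to (1) when $T=vU$, for which $M=(1-v^2)^{-1}$.

### 2.2 A nonlinear equation for the spectrum of $\Gamma$

The operator $K$ solves the linear equation $K=\Gamma_0+TKT^\dagger$. All moments of $\Gamma$ are obtained by adding a saturation term to this equation.

> **(I)** Let $\|T\|<1$, $\Gamma_0\ge0$ and $s\ge0$. The equation
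> $$\Xi_s=\Gamma_0+T\,\frac{\Xi_s}{1+s\Xi_s}\,T^\dagger\tag{6}$$
> has a unique solution $\Xi_s\ge0$. With $T_s=T(1+s\Xi_s)^{-1}$,
> $$\det(1+s\Gamma)=\det(1+s\Xi_s)\left|\frac{\det(1-zT_s)}{\det(1-zT)}\right|^2,\tag{7}$$
> and consequently
> $$\langle\operatorname{Tr}\log(1+s\Gamma)\rangle=\operatorname{Tr}\log(1+s\Xi_s).\tag{8}$$

Equation (6) is the Riccati equation of a stationary Kalman filter, and (7) comes from the associated factorisation [14]. We include the short proof. For $B,B'\ge0$,

$$
\frac{B}{1+sB}-\frac{B'}{1+sB'}=(1+sB)^{-1}(B-B')(1+sB')^{-1}.
$$

The right side of (6) is therefore a contraction on non-negative operators, with constant $\|T\|^2$. This gives existence and uniqueness.

Put $S=1+s\Xi_s$. Then (6) gives $S+TS^{-1}T^\dagger=1+TT^\dagger+s\Gamma_0$, so that

$$
(1-zT_s)\,S\,(1-zT_s)^\dagger=(1-zT)(1-zT)^\dagger+s\Gamma_0 .
$$

Multiplying by $R$ on the left and $R^\dagger$ on the right and taking determinants gives (7). Finally,

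$$
\log|\det(1-zB)|=-\operatorname{Re}\sum_{n\ge1}\frac{z^n}{n}\operatorname{Tr}B^n\qquad(\|B\|<1)\tag{9}
$$

has zero average. Since $\|T_s\|\le\|T\|<1$, (8) follows.

By the implicit function theorem, $\Xi_s$ is analytic at $s=0$. Its expansion begins

$$
\Xi_s=K-s\Sigma+s^2\sum_{n\ge1}T^n\left(K\Sigma+\Sigma K+K^3\right)T^{\dagger n}+O(s^3).
$$

The $s^2$ term of (8) reproduces (5), and the $s^3$ term gives

$$
\langle\operatorname{Tr}\Gamma^3\rangle=\operatorname{Tr}\left[(3M-2)K^3\right]+3\operatorname{Tr}\left[\Sigma\,(KM+MK-K)\right].\tag{10}
$$

### 2.3 Relation to classical phase space densities

Ray densities are propagated by the damped Frobenius–Perron operator

$$
\mathcal L[f]=\left(e^{-\epsilon\mu}f\right)\circ\varphi^{-1}.
$$

DEA computes the stationary density $\rho=\rho_0+\mathcal L[\rho]$. The ray counterpart of (6) is

$$
\xi_s=\rho_0+\mathcal L\left[\frac{\xi_s}{1+s\xi_s}\right].\tag{11}
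$$

For $\mu>0$, the same contraction argument gives a unique continuous solution $\xi_s\ge0$. Along a trajectory it is a continued fraction of the kind used by Dyson [15]. It determines the whole spectrum of $\Gamma$, whether the dynamics is regular, mixed or chaotic.

> **(II)** Let $\mu>0$ and fix $\epsilon$. There is a unique compactly supported probability measure $\nu_\epsilon$ on $[0,\infty)$ such that
> $$\int\log(1+s\lambda)\,d\nu_\epsilon(\lambda)=\int\log\left(1+s\xi_s(X)\right)dX\qquad(s\ge0).\tag{12}$$
> For every continuous function $f$,
> $$\lim_{N\to\infty}\langle\operatorname{tr}f(\Gamma)\rangle=\int f\,d\nu_\epsilon .\tag{13}$$
> If the periodic points of $\varphi$ have measure zero, (13) holds without the average, uniformly in $\theta$.

The proof is given in Appendix A. By the last assertion, the prediction at fixed damping applies to an individual system at an individual frequency.

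Write $\mathcal M_m(\epsilon)=\int\lambda^m\,d\nu_\epsilon$. When (11) is expanded in $s$, each coefficient solves a linear equation with the same operator $1-\mathcal L$, and its source is built from earlier coefficients. Thus $\mathcal M_m$ requires only $m$ ordinary ray transport calculations. In particular,

$$
\mathcal M_2=\int(2w-1)\rho^2\,dX,\qquad
\mathcal M_3=\int\left[(3w-2)\rho^3+3(2w-1)\rho\,\sigma\right]dX,\tag{14}
$$

where

$$
\sigma=\sum_{n\ge1}\mathcal L^n[\rho^2],\qquad w=\sum_{n\ge0}\exp\Big(-\epsilon\sum_{j=0}^{n-1}\mu\circ\varphi^j\Big).
$$

The function $w(X)$ is the mean lifetime of a ray started at $X$. The enhancement factor in (1) is therefore replaced by a local factor, $2w-1$.

### 2.4 Illustration using uniform damping

One might hope that a relation as simple as (1) holds for higher moments. It survives as an inequality. Let $T=vU$ and $q=v^2$, with any unitary $U$ and any non-zero $\Gamma_0\ge0$. Then

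$$
\langle\operatorname{Tr}\Gamma^m\rangle\le C_m(q)\operatorname{Tr}K^m,\tag{15}
$$

where

$$
C_m(q)=\left\langle\left(\frac{1-q}{|1-vz|^2}\right)^{m}\right\rangle=\frac1{(1-q)^{m-1}}\sum_{j=0}^{m-1}\binom{m-1}{j}^2q^j .\tag{16}
$$

To see this, write (4) as $\Gamma=\sum_{n\in\mathbb Z}z^nv^{|n|}G_n$, where each $G_n$ is $K$ multiplied by a unitary operator. Hölder's inequality gives $|\operatorname{Tr}G_{n_1}\cdots G_{n_m}|\le\operatorname{Tr}K^m$. Summing over $n_1+\dots+n_m=0$ gives (15). The closed form in (16) is Euler's transformation of $\langle|1-vz|^{-2m}\rangle={}_2F_1(m,m;1;q)$. Equality holds in (15) for $\Gamma_0=1$.

For the third moment we can give the exact range:

$$
\frac{1+q+q^2}{(1-q)^2}\le\frac{\langle\operatorname{Tr}\Gamma^3\rangle}{\operatorname{Tr}K^3}\le\frac{1+4q+q^2}{(1-q)^2}.\tag{17}
$$

Indeed, $K\ge q^nU^nKU^{-n}$ implies $\operatorname{Tr}K\Sigma\ge q^2(1-q^2)^{-1}\operatorname{Tr}K^3$, and substitution in (10) gives the lower bound. It is approached as $N\to\infty$ when $U$ is a cyclic shift and the source occupies a single site. In that case $\operatorname{Tr}\Gamma^3\to(1-q)^{-3}$ and $\operatorname{Tr}K^3\to(1-q^3)^{-1}$. So there is no universal factor at third order, and the extra information in (11) is needed.

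## 3. Fluctuations of $\Gamma$ in the weak damping limit

The proof of (II) follows waves for times of order $1/\epsilon$. It gives nothing when this time exceeds the Ehrenfest time, and isolated resonances appear only at the much longer Heisenberg time, of order $N$. We now cover these regimes. We state the three results first and derive them in the following subsections.

From here on $\mu$ may vanish in places unless stated otherwise. The operator $\Gamma$ is then still defined for all but finitely many $\theta$. We write $\|B\|$ for the operator norm, maximised over $\theta$, and

$$
\|B\|_p=\langle\operatorname{tr}|B|^p\rangle^{1/p}\qquad(p=1,2).
$$

We compare $\Gamma$ with the response to uniform driving and uniform damping,

$$
\Gamma_*=(\operatorname{tr}\Gamma_0)\,R_*R_*^\dagger,\qquad R_*=(1-zvU)^{-1},\qquad v=e^{-\epsilon\operatorname{tr}D/2}.\tag{18}
$$

The eigenvalues of $\Gamma_*$ depend on $U$ only through its eigenphases. The error in the comparison is measured by

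$$
\delta_n(B)=\Big\|\frac1n\sum_{j=0}^{n-1}U^jBU^{-j}-\operatorname{tr}B\Big\|_2,\qquad
\eta=\inf_{n\ge1}\left[\delta_n(D)+\delta_n(\Gamma_0)+n\sqrt\epsilon\right].\tag{19}
$$

The first result holds for every unitary matrix and every $N$.

> **(III)** Let $U$ be unitary, $0\le D\le b$, $0\le\Gamma_0\le b$ and $\operatorname{tr}D\ge1/b$. There is a family $\Gamma'(\theta)\ge0$ with $\|\Gamma'\|\le c/\epsilon^2$ and
> $$\|\Gamma'-\Gamma_*\|_1\le\frac{c\,\eta}{\epsilon},\qquad\langle\operatorname{rank}(\Gamma-\Gamma')\rangle\le c\,N\epsilon\,\eta^2,\tag{20}$$
> where $c$ depends only on $b$. If $D\ge1/b$, one can take $\Gamma'=\Gamma$.

For comparison, $\|\Gamma_*\|_1$ is of order $1/\epsilon$, and the mean number of resonant modes is of order $N\epsilon$. Thus $\eta$ controls relative errors. We will see that, for ergodic $\varphi$, $\eta\to0$ as $N\to\infty$ and $\epsilon\to0$ at any relative rate. This leads to the second result.

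> **(IV)** If $\varphi$ is ergodic and $\mu>0$, then for every integer $m\ge1$,
> $$\lim_{N\to\infty}\ \sup_{0<\epsilon\le1}\left|\frac{\langle\operatorname{tr}\Gamma^m\rangle}{\mathcal M_m(\epsilon)}-1\right|=0 .\tag{21}$$
> Conversely, suppose that $\varphi$ is not ergodic and that its periodic points have measure zero. Then (21) fails for $m=2$, $\mu=1$, some source $\rho_0$ and some quantisation $U'$ with $\|U'-U\|\to0$.

The third result concerns linewidths comparable to the level spacing. Let $\theta_a$ be the eigenphases of $U$, and define the detunings

$$
x_a=\frac{N}{2\pi}(\theta+\theta_a)\pmod N,\qquad -N/2\le x_a<N/2 .
$$

With $\theta$ uniformly distributed, these form a point process, even when $U$ is not random.

> **(V)** Let the hypotheses of (III) hold with $b$ fixed. Suppose that $N\epsilon\operatorname{tr}D\to4\pi\gamma\in(0,\infty)$ and $\operatorname{tr}\Gamma_0\to\bar\rho_0>0$, and that $\eta\to0$, as it does for ergodic maps. If $\{x_a\}$ converges in distribution to a point process $\mathcal X$, then, jointly in distribution for $m=1,2,\dots$,
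> $$\left(\frac{2\pi}{N}\right)^{2m}\frac{\operatorname{Tr}\Gamma^m}{\bar\rho_0^{\,m}}\ \longrightarrow\ Z_m=\sum_{x\in\mathcal X}\frac1{(x^2+\gamma^2)^m}.\tag{22}$$
> The same holds for random $U$, independent of $\theta$, if $\mathbb E\,\eta\to0$.

The limiting distribution of $\operatorname{Tr}\Gamma^2$ therefore depends on the source and the absorber only through their means. This includes absorbers confined to a small region of phase space. No statistical assumption about eigenfunctions is required.

### 3.1 Reduction to uniform driving and damping

We prove (III). Constants $c$ depend only on $b$ and may change from line to line. We have $\sqrt\epsilon\le\eta\le c$ and

$$
\|R_*\|\le c/\epsilon,\qquad\langle R_*^\dagger R_*\rangle=(1-v^2)^{-1}\le c/\epsilon .\tag{23}
$$

We first show that, for $B=D-\operatorname{tr}D$ and for $B=\Gamma_0-\operatorname{tr}\Gamma_0$,

$$
\|R_*BR_*^\dagger\|_1\le c\,\eta\,\epsilon^{-1},\qquad\|R_*BR_*^\dagger\|_2\le c\,\eta\,\epsilon^{-3/2}.\tag{24}
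$$

Put $B_j=U^jBU^{-j}$ and

$$
C=\sum_{j=0}^{n-1}\Big(1-\frac{j+1}{n}\Big)B_j,\qquad F=\frac1n\sum_{j=0}^{n-1}B_j-(1-v^2)\,UCU^\dagger .
$$

The sum in $C-UCU^\dagger$ telescopes, giving $B=F+C-v^2UCU^\dagger$. Also $\|C\|\le cn$ and $\|F\|_2\le\delta_n(B)+cn\epsilon$. Since $zvR_*U=R_*-1$,

$$
R_*BR_*^\dagger=R_*FR_*^\dagger+R_*C+CR_*^\dagger-C .\tag{25}
$$

By (23), the last three terms have 2-norm, and hence 1-norm, at most $cn\epsilon^{-1/2}$. For the first term, splitting $F$ into its positive and negative parts gives

$$
\|R_*FR_*^\dagger\|_1\le\langle\operatorname{tr}R_*|F|R_*^\dagger\rangle\le c\epsilon^{-1}\|F\|_2 .
$$

Similarly, $\|R_*FR_*^\dagger\|_2\le\|R_*\|\,\|R_*F\|_2\le c\epsilon^{-3/2}\|F\|_2$. Minimising over $n$ proves (24).

We next treat the damping. With $E=zU(A-v)R_*$ we have $1-zT=(1-E)(1-zvU)$, so

$$
R=R_*+R_*E\,(1-E)^{-1}.\tag{26}
$$

In operator norm, $A-v=-\tfrac{\epsilon}{2}(D-\operatorname{tr}D)+O(\epsilon^2)$. It follows that $\|E\|\le c$.

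In general $E$ is not small, but its product with $R_*$ is small compared with $R_*$. Indeed, $R_*$ commutes with $U$, and it equals $R_*^\dagger$ times a unitary operator because it is normal. Using (24) and (23),

$$
\|R_*E\|_2=\|R_*(A-v)R_*^\dagger\|_2\le c\eta\epsilon^{-1/2}+c\epsilon^{1/2}\le c\eta\epsilon^{-1/2}.\tag{27}
$$

Since $E^2=zU(A-v)R_*E$, we also obtain

$$
\|E^2\|_2\le c\,\eta\,\epsilon^{1/2}.\tag{28}
$$

We now replace $(1-E)^{-1}$ in (26) by an operator $J$ with $\|J\|\le c$.

If $D\ge1/b$, then $\|R\|\le c/\epsilon$. In this case $(1-E)^{-1}=1+zU(A-v)R$ is already bounded by $c$, and we take it as $J$.

Otherwise, write $E^2=E_1+E_2$, where $E_2$ contains the terms of the singular value decomposition with singular values above $1/2$. Then $\|E_1\|\le1/2$, and (28) gives

$$
\langle\operatorname{rank}E_2\rangle\le4N\|E^2\|_2^2\le cN\epsilon\eta^2 .
$$

Set $J=(1-E_1)^{-1}(1+E)$. This is bounded by $c$, and

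$$
(1-E)^{-1}-J=(1-E_1)^{-1}E_2\,(1-E)^{-1}
$$

has the same rank as $E_2$.

In both cases define $R'=R_*+R_*EJ$ and $\Gamma'=R'\Gamma_0R'^\dagger$. Then $\Gamma'=\Gamma$ in the first case, and $\operatorname{rank}(\Gamma-\Gamma')\le2\operatorname{rank}E_2$ in the second. From (23) and (27),

$$
\|R'\|\le c/\epsilon,\qquad\|R'\|_2\le c\epsilon^{-1/2},\qquad\|R'-R_*\|_2\le c\eta\epsilon^{-1/2}.
$$

Finally,

$$
\Gamma'-\Gamma_*=(R'-R_*)\Gamma_0R'^\dagger+R_*\Gamma_0(R'-R_*)^\dagger+R_*(\Gamma_0-\operatorname{tr}\Gamma_0)R_*^\dagger .
$$

The first two terms have 1-norm at most $c\eta/\epsilon$ by the Cauchy–Schwarz inequality, and the third by (24). This proves (III).

Telescoping $\Gamma'^m-\Gamma_*^m$ and using $\|\Gamma'\|,\|\Gamma_*\|\le c/\epsilon^2$ gives the further estimate

$$
\big\langle\,|\operatorname{tr}\Gamma'^m-\operatorname{tr}\Gamma_*^m|\,\big\rangle\le c_m\,\eta\,\epsilon^{1-2m}.\tag{29}
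$$

### 3.2 Uniform validity of ray tracing

Let $\varphi$ be ergodic. For fixed $n$, the rules of Appendix B give

$$
\lim_{N\to\infty}\delta_n(\mathrm{Op}(f))=\Big\|\frac1n\sum_{j=0}^{n-1}f\circ\varphi^{-j}-\int f\,dX\Big\|_{L^2}.
$$

The right side tends to zero as $n\to\infty$ by the mean ergodic theorem. Choosing $n$ first, we see that $\eta$ is as small as we please for all $N\ge N_0$ and all $\epsilon\le\epsilon_0$. Correspondence between rays and waves has been used only for a fixed number $n$ of reflections.

Now let $\mu>0$, so that $\Gamma'=\Gamma$. By (16),

$$
\langle\operatorname{tr}\Gamma_*^m\rangle=(\operatorname{tr}\Gamma_0)^m(1-v^2)^{-m}C_m(v^2).
$$

Together with (29), this gives

$$
\langle\operatorname{tr}\Gamma^m\rangle=\binom{2m-2}{m-1}\frac{\bar\rho_0^{\,m}}{(\epsilon\bar\mu)^{2m-1}}\,(1+o(1))\tag{30}
$$

as $N\to\infty$ and $\epsilon\to0$ independently.

Given $t>0$, choose $N_0$ and $\epsilon_0$ so that the relative error in (30) is at most $t$ for $N\ge N_0$ and $\epsilon\le\epsilon_0$. Letting $N\to\infty$ at fixed $\epsilon$ and using (II) shows that $\mathcal M_m(\epsilon)$ obeys the same estimate. The ratio in (21) is therefore $1+O(t)$ for these $N$ and $\epsilon$.

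On $[\epsilon_0,1]$, the norms of $R$ and $\partial_\epsilon T$ are bounded independently of $N$. The moments are thus uniformly Lipschitz in $\epsilon$, and the convergence in (13) is uniform on this interval. Since $\mathcal M_m\ge\mathcal M_1^m\ge\bar\rho_0^{\,m}$, this proves (21). The converse part of (IV) is proved in Appendix A.

The same argument applies to $K$. Averaging (20) gives

$$
\big\|K-(1-v^2)^{-1}\operatorname{tr}\Gamma_0\big\|_1\le c\eta/\epsilon ,
$$

and $\|K\|\le c/\epsilon$. The fixed-damping limit of $K$ is the case $s=0$ of Appendix A. Hence $\operatorname{tr}K^2\sim\int\rho^2\,dX$ and, for continuous $g>0$, $\operatorname{tr}[\mathrm{Op}(g)K]\sim\int g\rho\,dX$, both uniformly in $\epsilon$. For ergodic maps, this justifies the two ray approximations used in [5] at every damping strength.

When $\mu$ vanishes in places, (20) does not control the averaged moments, but it does determine the number of strongly excited modes. Let $\mathcal N(\lambda)$ count the eigenvalues of $\epsilon^2\Gamma$ above $\lambda>0$. For ergodic $\varphi$, as $N\to\infty$ and $\epsilon\to0$,

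$$
\frac{\langle\mathcal N(\lambda)\rangle}{N\epsilon}\to\frac1\pi\left(\frac{\bar\rho_0}{\lambda}-\frac{\bar\mu^2}{4}\right)_+^{1/2}.\tag{31}
$$

For $\Gamma_*$ this follows directly from (18). By (20), for each $t>0$ the difference $\epsilon^2(\Gamma-\Gamma_*)$ is the sum of a Hermitian operator of norm at most $t$ and one of mean rank $o(N\epsilon)$. Weyl's eigenvalue inequalities, followed by $t\to0$, give (31) for $\Gamma$.

### 3.3 The distribution of $\operatorname{Tr}\Gamma^2$

Under the hypotheses of (V), $N\epsilon$ stays between two positive constants. Since rank is an integer, (20) shows that $\Gamma=\Gamma'$ with probability tending to one. By (29), $N^{-2m}(\operatorname{Tr}\Gamma'^m-\operatorname{Tr}\Gamma_*^m)$ tends to zero in mean. For random $U$ we average these bounds over $U$, using $\eta\le c$. It is therefore enough to prove (22) for $\Gamma_*$.

The eigenvalues of $(2\pi/N)^2\,\Gamma_*/\operatorname{tr}\Gamma_0$ are $g_N(x_a)$, where

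$$
g_N(x)=\frac{(2\pi/N)^2}{(1-v)^2+4v\sin^2(\pi x/N)} .
$$

These functions converge locally uniformly to $(x^2+\gamma^2)^{-1}$. They are bounded by a constant times $(1+x^2)^{-1}$ for $|x|\le N/2$.

Each $x_a$ is uniformly distributed, so the detunings have unit intensity on their range, and $\mathcal X$ has intensity at most one. Points with $|x|>L$ thus contribute $O(1/L)$ in mean to each sum, uniformly in $N$ and also in the limit. With a continuous cutoff at $|x|\approx L$, the sums converge jointly by the assumed convergence of point processes. Letting $L\to\infty$ proves (V).

This result accounts for the behaviour observed in [5]. The process $\mathcal X$ is stationary; suppose that it has unit intensity and no multiple points. As $\gamma\to0$, $Z_2$ increases to the almost surely finite variable $\sum x^{-4}$, so typical values become independent of the damping. The mean $\mathbb EZ_2=\pi/(2\gamma^3)$ diverges, and is exceeded only rarely:

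$$
\mathbb P(Z_2>\mathbb EZ_2)\sim2\left(\frac2\pi\right)^{1/4}\gamma^{3/4}\qquad(\gamma\to0).\tag{32}
$$

Both the exponent and the constant are independent of the level statistics.

To prove (32), write $\mathbb EZ_2=r^{-4}$, so that $r\to0$ and $\gamma/r\to0$. For a simple stationary process of unit intensity, an interval of length $\ell\to0$ contains a point with probability $\ell+o(\ell)$, and two or more points with probability $o(\ell)$ [18]. Fix $0<t<1$ and $L>2$.

For small $\gamma$, a point with $|x|<(1-t)r$ forces $Z_2>r^{-4}$. This gives the lower bound $2(1-t)r+o(r)$.

Conversely, $Z_2>r^{-4}$ requires one of three events. There is a point with $|x|<(1+t)r$, or there are two points with $|x|\le Lr$, or the points with $|x|>Lr$ contribute more than $[1-(1+t)^{-4}]r^{-4}$. Their probabilities are at most $2(1+t)r$, $o(r)$ and, by Markov's inequality, $c_tr/L^3$. Letting $r\to0$, then $L\to\infty$ and then $t\to0$ proves (32).

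### 3.4 Illustration using a random matrix model

Let $U$ be drawn from the circular unitary ensemble, and let $D$ and $\Gamma_0$ be any deterministic matrices satisfying the bounds and scaling in (V). For traceless $B$, unitary invariance and Schur's lemma give $\mathbb E\,U^jBU^{-j}=c_jB$. Taking the trace of this linear map on all matrices gives

$$
1+(N^2-1)c_j=\mathbb E|\operatorname{Tr}U^j|^2=\min(j,N)\qquad(j\ge1).
$$

Hence $\mathbb E\,\delta_n^2\le b^2[1/n+n/(N^2-1)]$ for both $D$ and $\Gamma_0$, and $\mathbb E\,\eta\to0$.

The detunings converge to the determinantal process with kernel $\mathcal S(x,y)=\sin\pi(x-y)/\pi(x-y)$ [19]. Result (V) therefore applies with no further assumption. The standard formula for the Laplace functional of a determinantal process [20] gives the complete distribution:

$$
\mathbb E\,e^{-tZ_2}=\det\left(1-\sqrt{h_t}\,\mathcal S\sqrt{h_t}\right)_{L^2(\mathbb R)},\qquad h_t(x)=1-e^{-t/(x^2+\gamma^2)^2},\quad t\ge0.\tag{33}
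$$

The Fourier transform of $(x^2+\gamma^2)^{-2}$ is $\frac{\pi}{2\gamma^3}(1+2\pi\gamma|\tau|)e^{-2\pi\gamma|\tau|}$, and the form factor of the process is $\min(|\tau|,1)$. With $\kappa=4\pi\gamma$, the limiting law thus has relative variance

$$
\frac{\operatorname{Var}Z_2}{(\mathbb EZ_2)^2}=2\int_0^\infty\Big(1+\frac{\kappa\tau}{2}\Big)^2e^{-\kappa\tau}\min(\tau,1)\,d\tau
=\frac{9(1-e^{-\kappa})}{\kappa^2}-\Big(\frac4\kappa+\frac12\Big)e^{-\kappa}.\tag{34}
$$

This behaves as $5/\kappa$ for isolated resonances and as $9/\kappa^2$ for strongly overlapping ones.

For a deterministic chaotic map without symmetries, (33) holds whenever the detunings converge to the sine process. That convergence is a form of the Bohigas–Giannoni–Schmit conjecture [21], which we do not prove. Results (I)–(IV) make no use of it.

## 4. Conclusion

Ray transport carries more information about a driven wave field than its mean and variance. With the saturation term in (11), it gives the entire distribution of coherent mode intensities, for any positive damping profile and any type of ray dynamics. Each moment can be computed with the linear solver already used for the mean.

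For ergodic dynamics these moments remain asymptotically exact however weak the damping is. At the scale of the level spacing, the distribution of $\operatorname{Tr}\Gamma^2$ is given by (22), and the rarity of the resonant values that produce its mean is quantified by (32).

The proofs concern quantum maps. The limit theorems require sources that extend over a fixed region of phase space, so they do not cover point sources. We have not obtained a rate of convergence in (21), and the extension to boundary operators of cavities, with their grazing and evanescent components, remains to be carried out.

## Appendix A. The ray limit of the spectrum

We use the relation $B\simeq f$ defined in Appendix B.

**Derivation of (13).** Iterate (6) and (11), starting from zero. Since $B\simeq f$ implies $TBT^\dagger\simeq\mathcal L[f]$, corresponding iterates are related by $\simeq$. Both iterations converge geometrically, in the operator and supremum norms respectively, with ratio at most $e^{-\epsilon\min\mu}$ for every $N$. Hence $\Xi_s\simeq\xi_s$, and (8) gives

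$$
\langle\operatorname{tr}\log(1+s\Gamma)\rangle\to\int\log(1+s\xi_s)\,dX .\tag{A.1}
$$

The eigenvalues of $\Gamma$ lie in the fixed interval $[0,\ \max\rho_0/(1-e^{-\epsilon\min\mu/2})^2]$. The averaged eigenvalue distributions therefore have weak limit points, and each satisfies (12). Expansion at $s=0$ shows that (12) fixes all moments of a compactly supported measure, and hence the measure itself. This proves existence, uniqueness and (13).

**Removal of the average.** Suppose that the periodic points have measure zero. We use the standard fact (compare [24]) that

$$
\operatorname{tr}[U^n\mathrm{Op}(g)]\to0\qquad(n\ne0)\tag{A.2}
$$

for continuous $g$. To verify it, note that $|\operatorname{tr}[U^n\mathrm{Op}(g)]|\le\|\mathrm{Op}(g)\|_2\to\|g\|_{L^2}$. We may therefore assume that $g$ vanishes near the fixed points of $\varphi^n$, which form a closed null set. By a partition of unity, we may also assume that $g$ is supported in an open set $V$ disjoint from $\varphi^n(V)$. Choose $\chi$ supported in $V$ and equal to one on the support of $g$. Then

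$$
\operatorname{tr}[U^n\mathrm{Op}(g)]=\operatorname{tr}[\mathrm{Op}(\chi)U^n\mathrm{Op}(g)]+o(1)=\operatorname{tr}\left[U^n\mathrm{Op}\big((\chi\circ\varphi^n)g\big)\right]+o(1),
$$

and $(\chi\circ\varphi^n)g=0$. This proves (A.2).

Each of $T^n$ and $T_s^n$ has the form $U^nG$, with $G\simeq g$ for some continuous $g$. Their normalised traces therefore tend to zero. These traces are also bounded by $e^{-n\epsilon\min\mu/2}$. By (7), (9) and dominated convergence, (A.1) holds without the average along any sequence of phases $\theta_N$. The compactness argument above then completes the proof of (II).

**Necessity of ergodicity.** Suppose that $\varphi$ is not ergodic and that its periodic points have measure zero. Take $\mu=1$ and $q=e^{-\epsilon}$. Since continuous functions are dense in $L^2$, there is a continuous $\rho_0\ge0$ whose orthogonal projection $\rho_{\rm inv}$ onto invariant functions is not constant. The function $(1-q)\rho$ has the same projection, so for every $\epsilon$,

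$$
(1-q)^2\int\rho^2\,dX\ge\int\rho_{\rm inv}^2\,dX>\bar\rho_0^{\,2}.\tag{A.3}
$$

We construct $U'$ by changing basis within narrow spectral windows, an idea also used in [22]. Divide the unit circle into $L$ equal arcs, and let $\Pi_l$ be the corresponding spectral projectors of $U$. By (A.2), the spectral measures of $U$ weighted by $1$ and by $\Gamma_0$ converge weakly to uniform measures. Thus

$$
\operatorname{tr}\Pi_l\to1/L,\qquad\operatorname{tr}(\Pi_l\Gamma_0)\to\bar\rho_0/L .
$$

In the range of $\Pi_l$, take the discrete Fourier transform of an eigenbasis of $\Pi_l\Gamma_0\Pi_l$. In this basis every diagonal element of $\Gamma_0$ equals $\operatorname{tr}(\Pi_l\Gamma_0)/\operatorname{tr}\Pi_l$. Let $U'$ have these vectors as eigenvectors, with distinct eigenvalues in the $l$th arc. Then $\|U'-U\|\le2\pi/L$.

For the map $U'$, the operator $(1-q)K$ tends to the diagonal part of $\Gamma_0$ as $q\to1$ at fixed $N$. Hence

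$$
\lim_{q\to1}(1-q)^2\operatorname{tr}K^2=\sum_{l=1}^L\frac{[\operatorname{tr}(\Pi_l\Gamma_0)]^2}{\operatorname{tr}\Pi_l}\ \longrightarrow\ \bar\rho_0^{\,2}\qquad(N\to\infty).\tag{A.4}
$$

Let $L$ grow with $N$ slowly enough that (A.4) still holds. Then $\|U'-U\|\to0$, so $U'$ also quantises $\varphi$. By (5) and (14), the ratio in (21) for $m=2$ is $\operatorname{tr}K^2/\int\rho^2\,dX$. Equations (A.3) and (A.4) keep it bounded away from one along a suitable sequence $\epsilon_N\to0$. This completes the proof of (IV).

## Appendix B. Conventions for quantum maps

The phase space is a compact metric space with a probability measure $dX$, and $\varphi$ is a measure-preserving homeomorphism. For each $N$, $\mathrm{Op}$ is a linear map from continuous functions to $N\times N$ matrices that preserves positivity and satisfies $\mathrm{Op}(1)=1$. In particular, $\|\mathrm{Op}(f)\|\le\max|f|$. We assume that, as $N\to\infty$,

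$$
\begin{gathered}
\operatorname{tr}\mathrm{Op}(f)\to\int f\,dX,\qquad
\|\mathrm{Op}(f)\mathrm{Op}(g)-\mathrm{Op}(fg)\|_2\to0,\\
\|U\,\mathrm{Op}(f)\,U^\dagger-\mathrm{Op}(f\circ\varphi^{-1})\|_2\to0 .
\end{gathered}\tag{B.1}
$$

Any sequence of unitary matrices with the last property is called a quantisation of $\varphi$.

On the torus, anti-Wick quantisation has these properties. The last one is Egorov's theorem, which holds for cat maps, smooth kicked maps and their compositions [23, 24]. It extends from smooth to continuous functions by uniform approximation. The kicked Harper and perturbed cat maps of [5] are therefore covered, and sufficiently small smooth area-preserving perturbations of a cat map are ergodic.

We write $B\simeq f$ if $\|B\|$ is bounded uniformly in $N$ and $\|B-\mathrm{Op}(f)\|_2\to0$. It follows from (B.1) and $\|BC\|_2\le\|B\|\,\|C\|_2$ that this relation respects sums, products and adjoints. It also implies

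$$
UBU^\dagger\simeq f\circ\varphi^{-1},\qquad\operatorname{tr}B\to\int f\,dX,\qquad\|B\|_2\to\|f\|_{L^2}.
$$

The relation is preserved under limits taken in the operator norm, uniformly in $N$, and in the supremum norm. By polynomial approximation, $h(B)\simeq h\circ f$ whenever $B$ is Hermitian, $f$ is real and $h$ is continuous on a fixed compact interval containing the spectra of $B$ and the range of $f$.

## References

[1] G Tanner, *J. Sound Vib.* **320** (2009) 1023.

[2] D J Chappell, G Tanner, D Löchel and N Søndergaard, *Proc. R. Soc. A* **469** (2013) 20130153.

[3] Y V Fyodorov, D V Savin and H-J Sommers, *J. Phys. A* **38** (2005) 10731.

[4] Y V Fyodorov and D V Savin, Random matrix theory for chaotic wave scattering and transport, arXiv:2606.10957.

[5] S C Creagh, G Gradoni, T Hartmann and G Tanner, Propagating wave correlations in complex systems, arXiv:1703.02561.

[6] J-D Benamou, F Castella, T Katsaounis and B Perthame, *Rev. Mat. Iberoam.* **18** (2002) 187.

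[7] J Royer, Semiclassical measure for the solution of the dissipative Helmholtz equation, arXiv:0911.4362.

[8] J Sjöstrand, *Publ. Res. Inst. Math. Sci.* **36** (2000) 573.

[9] S Nonnenmacher and E Schenck, Resonance distribution in open quantum chaotic systems, arXiv:0803.1075.

[10] E Schenck, Weyl laws for partially open quantum maps, arXiv:0811.3134.

[11] R H Lyon, *J. Acoust. Soc. Am.* **45** (1969) 545.

[12] R S Langley and A W M Brown, *J. Sound Vib.* **275** (2004) 823.

[13] P W Brouwer and C W J Beenakker, *Phys. Rev. B* **55** (1997) 4695.

[14] B D O Anderson and J B Moore, *Optimal Filtering* (Prentice-Hall, 1979).

[15] F J Dyson, *Phys. Rev.* **92** (1953) 1331.

[16] S Zelditch, *Commun. Math. Phys.* **177** (1996) 507.

[17] E Wolf, *J. Opt. Soc. Am.* **72** (1982) 343.

[18] D J Daley and D Vere-Jones, *An Introduction to the Theory of Point Processes*, vol. I, 2nd edn (Springer, 2003), Sec. 3.3.

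[19] M L Mehta, *Random Matrices*, 3rd edn (Elsevier, 2004).

[20] A Soshnikov, *Russ. Math. Surv.* **55** (2000) 923.

[21] O Bohigas, M-J Giannoni and C Schmit, *Phys. Rev. Lett.* **52** (1984) 1.

[22] S Chatterjee and J Galkowski, Arbitrarily small perturbations of Dirichlet Laplacians are quantum unique ergodic, *J. Spectr. Theory* **8** (2018).

[23] A Bouzouina and S De Bièvre, *Commun. Math. Phys.* **178** (1996) 83.

[24] J Marklof and S O'Keefe, *Nonlinearity* **18** (2005) 277.
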